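\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\argmax}{\mathrm{argmax}}

\title{The Cost of Finding Paths to Equilibrium in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

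\begin{abstract}
Every finite game has short satisficing paths to Nash equilibrium, but the known construction uses all of the players' reward functions. This paper asks how quickly equilibrium can be reached in a typical large game by players who know only their own. We start from an arbitrary polymatrix game with bounded payoffs, played by $n$ players on a $d$-regular expander such as the complete network, and perturb it by independent sub-Gaussian noise of any fixed size. We prove that reaching an approximate Nash equilibrium requires $\Theta(nd)$ bits of communication, the order of the size of the whole game. With a small multiple of $nd$ bits, every protocol succeeds with exponentially small probability. Hence every uncoupled learning rule needs $\Omega(d)$ periods, and $\Omega(n)$ periods on the complete network, even when players know their rewards, observe all actions, and have unlimited memory and computing power. Lower bounds for this class of rules were previously known for specially constructed games. Our analysis shows that the obstacle is present in almost every perturbation of every game in the class, and that no exploration scheme avoids it.
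\end{abstract}

\section{Introduction}

In a finite game, each of $n$ players chooses a mixed strategy, and the reward of each depends on the whole strategy profile. A profile at which nobody gains by deviating is a Nash equilibrium. Multi-agent reinforcement learning (MARL) studies players who must discover such a profile through repeated interaction. The basic informational requirement, due to Hart and Mas-Colell \cite{HM03}, is that learning be \emph{uncoupled}: a player may consult its own reward function and whatever it has observed, but not the reward functions of the others.

Efficient learning rules are known for games with special structure, such as potential games and zero-sum games. For general games, the known guarantees rest on random search, in which a player keeps a satisfactory strategy and otherwise experiments \cite{FY06,GL07,HM06,YAY23}. Yongacoglu, Arslan, Pavel and Y\"uksel \cite{YAPY24} identified a structural reason why such search can succeed. A sequence of profiles is a \emph{satisficing path} if best responding players never switch, and they proved that every profile is joined to an equilibrium by a satisficing path of length at most $n$. Their path is built by an analyst who sees the entire game. They suggested that exploratory updates, including ones that lower a player's reward, might carry MARL algorithms beyond the well-structured classes.

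Existing negative results do not tell us whether such algorithms can be fast. The lower bounds that cover all uncoupled rules \cite{HMa10,BR17} use intricate games designed to be hard, and say nothing about typical ones. The evidence that learning fails in typical games \cite{GF13,SFG18,GBB24} concerns particular rules, and a better rule might succeed. We therefore ask:

\begin{center}
\textit{In a large game with no special structure, can players who know only their own rewards quickly find a path to equilibrium, if they may use any learning rule at all?}
\end{center}

\noindent\textbf{Contributions.} We answer this question in the negative for network games with pairwise interactions. Take any polymatrix game with bounded payoffs on a $d$-regular expander, and add independent noise of any fixed size. Theorem~\ref{thm:main} shows that the players must broadcast $\Omega(nd)$ bits to reach a profile whose average regret is below a fixed constant. This is optimal, because $O(nd)$ bits describe the game to sufficient accuracy (Proposition~\ref{prop:upper}). It follows that every uncoupled learning rule needs $\Omega(d)$ periods (Corollary~\ref{cor:dynamics}). The noise may have any sub-Gaussian distribution, and the unperturbed game may be zero-sum, a potential game, or identically zero.

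The proof does not embed a hard problem in the game. Its main tool is a uniform law of large numbers for communication protocols (Lemma~\ref{lem:key}): with $o(nd)$ bits, players cannot select a profile at which the statistics of their payoffs differ from what could have been predicted before they spoke.

\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, $\Delta$ for the probability simplex in $\rr^k$, $\delta_a$ for its $a$th vertex, and $|\cdot|$ for the Euclidean norm. For arrays $\bu,\by\in(\rr^k)^n$ we put $\langle\bu,\by\rangle=\frac1n\sum_i u^i\cdot y^i$ and $\|\bu\|^2=\langle\bu,\bu\rangle$. The imaginary unit is $\iota$. A random variable $G$ is $K$-sub-Gaussian if $\ee e^{tG}\le e^{K^2t^2/2}$ for all real $t$.

\paragraph{Related Work.} Satisficing paths were introduced in \cite{YAY23}, shown to exist in all normal-form games in \cite{YAPY24}, and extended to Markov games in \cite{FHWW25}. Obstructions to Nash convergence for deterministic dynamics appear in \cite{HM03,MPPS23}, and computational obstructions are studied in \cite{BPP26}.

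The link between learning time and communication complexity is due to Conitzer and Sandholm \cite{CS04} and Hart and Mansour \cite{HMa10}. The latter proved exponential lower bounds for pure and for exact mixed equilibria. For approximate equilibria, Babichenko \cite{B16} proved an exponential bound on payoff queries. Passing from queries to communication, and thereby to all uncoupled dynamics, was achieved by Babichenko and Rubinstein \cite{BR17} and sharpened for two players in \cite{GR18}. These are worst-case results, and the $n$-player instances have descriptions of exponential length. Smoothed hardness results such as \cite{BBHR20} perturb a specially chosen game. To our knowledge, Theorem~\ref{thm:main} is the first tight communication bound for approximate mixed equilibria of games with independent random payoffs.

Galla and Farmer \cite{GF13} found that reinforcement learning is often chaotic in large random games. Similar conclusions hold for many players \cite{SFG18} and on networks \cite{HB24}. Closest in spirit is the work of Garnier-Brun, Benzaquen and Bouchaud \cite{GBB24}, who argue from simulations and statistical physics that games with random pairwise interactions are unlearnable and that agents must settle for satisficing. These papers analyze specific dynamics. Rigorous analyses of related random systems by Gaussian conditioning \cite{CMW20,GHN24} treat algorithms that access the data through matrix--vector products. Our players may compute arbitrary functions of their own data, so that method does not apply.

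We borrow three ideas. The instability behind the final contradiction is the one responsible for chaos in asymmetric neural networks \cite{DGZ87,SCS88}. Gaussian smoothing combined with a change of measure comes from PAC-Bayesian analysis \cite{AC11}. Conditioning on a very noisy copy of a random vector comes from work on stochastic localization \cite{EM22}.

\section{Network games}\label{sec:model}

There are $n$ players, each with action set $[k]$, where $k\ge2$. They occupy the vertices of a simple $d$-regular graph, and $j\sim i$ means that $j$ is a neighbour of $i$. Let $\lambda$ be the norm of the neighbour-averaging operator on functions with mean zero. The complete network has $d=n-1$ and $\lambda=1/d$. A random $d$-regular graph has $\lambda=O(d^{-1/2})$ with high probability \cite{F08}. Every such graph has $\lambda\ge1/d$, since its adjacency matrix has an eigenvalue at most $-1$.

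\begin{definition}
A \emph{perturbed network game} with parameters $(k,B,\sigma,K)$ has rewards
\[
r^i(\ba)=\frac1d\sum_{j\sim i}A^{ij}(a^i,a^j)+\frac{\sigma}{\sqrt d}\sum_{j\sim i}G^{ij}(a^i,a^j).
\]
The \emph{base game} $(A^{ij})$ consists of arbitrary fixed $k\times k$ matrices with entries in $[-B,B]$. The entries of the matrices $G^{ij}$, over all ordered pairs of neighbours, are independent and $K$-sub-Gaussian, with mean $0$ and variance $1$.
\end{definition}

Thus each reward at each action profile is perturbed with standard deviation $\sigma$. Taking $A=0$ gives a purely random game.

\noindent\textbf{Description of play.} A strategy profile is an array $\bx\in\bX:=\Delta^n$, and actions are drawn independently. Let $H^i$ be the $k\times nk$ matrix whose $j$th block is $A^{ij}/d+\sigma G^{ij}/\sqrt d$ for $j\sim i$ and is zero otherwise. Then $H^i\bx\in\rr^k$ lists the expected rewards of player $i$'s actions against $\bx$. We call it player $i$'s \emph{payoff vector}. Its mean over the perturbation is denoted $b^i(\bx)\in[-B,B]^k$.

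\begin{definition}
For $p\in\Delta$ and $h\in\rr^k$, let $\Reg(p,h)=\max_a h_a-p\cdot h$. The \emph{regret} of player $i$ is $F^i(\bx)=\Reg(x^i,H^i\bx)$, and the \emph{average regret} is $F(\bx)=\frac1n\sum_iF^i(\bx)$.
\end{definition}

An $\epsilon$-Nash equilibrium has $F^i\le\epsilon$ for all $i$. Our lower bound holds for the weaker goal $F\le\epsilon$.

\subsection{Uncoupled learning and communication}

The network, the base game and the law of the perturbation are public. Player $i$ privately knows $H^i$. Players may use shared and private randomness that is independent of the game.

\begin{definition}
In a \emph{protocol}, players broadcast bits one at a time. The previous bits and the shared randomness determine who speaks next, and the speaker chooses its bit using all information available to it. At the end each player $i$ chooses $x^i\in\Delta$ using all information available to it. The profile $\bx$ is the \emph{output}.
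\end{definition}

\begin{definition}
Under an \emph{uncoupled learning rule with $m$-bit messages}, in each period $t$ every player chooses a strategy $x^i_t$ using all information available to it, draws an action, and broadcasts $m\ge0$ bits. All actions and messages are observed by everyone.
\end{definition}

There is no restriction on memory, computation or rationality. Fictitious play, regret matching, regret testing, and independent Q-learning from realized rewards are all covered with $m=0$.

\section{The cost of reaching equilibrium in network games}\label{sec:result}

\begin{theorem}\label{thm:main}
For all $k\ge2$, $B\ge0$ and $\sigma>0$ there is $\epsilon>0$, and for every $K$ there is then $\delta>0$, with the following property. In every perturbed network game with parameters $(k,B,\sigma,K)$ on a network with $\lambda\le\delta$, the output $\bx$ of every protocol that uses at most $\delta nd$ bits satisfies
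\[
\pp\big(F(\bx)\le\epsilon\big)\le e^{-\delta n}.
\]
\end{theorem}

\begin{corollary}\label{cor:dynamics}
In the same setting, every uncoupled learning rule with $m$-bit messages satisfies
\[
\pp\Big(F(\bx_t)\le\epsilon\ \text{ for some } t\le\frac{\delta d}{m+\lceil\log_2k\rceil}\Big)\le ne^{-\delta n}.
\]
\end{corollary}

Indeed, for each such $t$, the first $t-1$ periods form a protocol with at most $\delta nd$ bits and output $\bx_t$. Both bounds have the right order, by the following simple fact, proved in Appendix~\ref{app:protocols}.

\begin{proposition}\label{prop:upper}
For every $\epsilon>0$ there is $C=C(\epsilon,k,\sigma,K)$ such that some protocol with at most $Cnd$ bits achieves $F(\bx)\le\epsilon$ with probability at least $1-2e^{-n}$. If the entries of the $G^{ij}$ are bounded by a constant, an uncoupled learning rule without messages achieves this in $O(d)$ periods.
\end{proposition}

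\noindent\textbf{Proof sketch.} Suppose that a short protocol outputs an approximate equilibrium $\bx$. Consider an observer who is told $\bx$ and predicts each player's best response to it, using only that player's posterior after the first $t$ bits. Initially the predictions are uncertain, and at the end they are nearly exact. Each bit changes one posterior, so there is a time $\tau$ at which the average uncertainty equals a chosen small number $\kappa$.

We show that the uncertainty about $\bx$ itself at time $\tau$, given a small hint, is also $\kappa$. Two independent guesses $\bx,\bx'$ of the output therefore differ for about $\kappa n$ players. Their payoff vectors are jointly Gaussian and differ by order $\sqrt\kappa$, so the best responses to them differ for order $\sqrt\kappa\,n$ players. The observer's uncertainty is then at least of order $\sqrt\kappa$, which is much larger than $\kappa$. The main difficulty is to justify the Gaussian statistics for profiles that depend on the game in an arbitrary way.

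\noindent\textbf{Additional notation.} A \emph{test function} is a function on $\rr^k\times\rr^k$ of the form
\[
\psi(z_1,z_2)=\int e^{\iota(\theta_1\cdot z_1+\theta_2\cdot z_2)}\,M(d\theta)
\]
for a finite complex measure $M$. Smooth compactly supported functions of $z_1$, or of $(z_1,z_2)$, are test functions. For a pair of profiles $\bw=(\bw_1,\bw_2)$, put
\[
\psi^i_{\rm G}(\bw)=\ee\,\psi\big(b^i(\bw_1)+Z_1,\ b^i(\bw_2)+Z_2\big),
\]
where $(Z_1,Z_2)$ is centred Gaussian with $\ee Z_\ell Z_{\ell'}^\top=\langle\bw_\ell,\bw_{\ell'}\rangle I_k$. Every profile has $1/k\le\|\bx\|^2\le1$. The following elementary estimate is proved in Appendix~\ref{app:elementary}.

\begin{lemma}\label{lem:ties}
There is $c=c(k,B)>0$ with the following property. Let $\xi,\xi'$ be independent standard Gaussian vectors in $\rr^k$. For all $b\in[-B,B]^k$, $\rho\in[1/(2\sqrt k),1]$, $\eta\in(0,1]$ and measurable $f:\rr^k\to[k]$,
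\[
\pp\big(\argmax(b+\rho\xi+\eta\xi')\ne f(\xi)\big)\ge c\eta .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Choice of $\epsilon$.} Dividing all rewards by $\sigma$, we may assume $\sigma=1$. With $c$ from Lemma~\ref{lem:ties}, fix $\kappa\in(0,1/4]$ such that
\begin{equation}\label{eq:kappa}
8\sqrt\kappa\le c\qquad\text{and}\qquad 2\kappa\le c/\sqrt{2k},
\end{equation}
and put $\gamma=(\kappa/100)^2$. Choose a smooth function $\chi:\rr^k\to[0,1]$, with compact support inside the set of vectors having a unique largest coordinate, such that
\begin{equation}\label{eq:chi}
\ee\chi(b+\rho\xi)\ge1-\gamma/3\qquad\text{for all }b\in[-B,B]^k,\ \rho\in[k^{-1/2},1].
\end{equation}
This is possible because these Gaussian laws are tight and have uniformly bounded densities. On the support of $\chi$, the largest coordinate exceeds all others by at least some $g\in(0,1]$. Put $\epsilon=g\gamma/9$, which depends only on $k$ and $B$.

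The function $\varphi(h)=\chi(h)\,\delta_{\argmax h}$ is a smooth, compactly supported version of the best response. On the support of $\chi$ we have $\Reg(p,h)\ge g(1-p_{\argmax h})$. Hence
\begin{equation}\label{eq:phi}
p\cdot\varphi(h)\ge\chi(h)-g^{-1}\min\{\Reg(p,h),1\}\qquad\text{for all }p\in\Delta,\ h\in\rr^k.
\end{equation}

\noindent\textbf{A sequence of counterexamples.} Fix $K$ and suppose that no $\delta$ works. Then there is a sequence of games and protocols with $\delta\to0$ and $\lambda\le\delta$, using at most $\delta nd$ bits, for which $\pp(F(\bx)\le\epsilon)>e^{-\delta n}$. All limits below are taken along this sequence, and all statements concern its sufficiently late terms. Since $\lambda\ge1/d$, we have $d\to\infty$. Increasing $\delta$ if necessary, we assume $\delta\ge d^{-1/2}$.

We write $\Pi$ for the transcript and $\Pi_t$ for its first $t$ bits. Appendix~\ref{app:protocols} proves that the protocols may be put in the following form.

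\begin{lemma}\label{lem:normal}
We may assume that the protocols use only private randomness and have exactly $T=O(\delta nd)$ bits, and that:
\begin{enumerate}[label=(N\arabic*),nosep]
\item each bit is uniformly distributed given the previous bits;
\item the output is a function $\bx=\bx(\Pi)$ with values in a set $\YY\subset\bX$, where $\log|\YY|=O(n)$;
\item there is a set $\EE$ of transcripts with $\pp(\Pi\in\EE)\ge e^{-3\delta n}$, on which
\[
\frac1n\sum_i\ee\big[\min\{F^i(\bx),1\}\,\big|\,\Pi\big]\le3\epsilon.
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Posteriors.} The probability of a transcript given $H^1,\dots,H^n$ is a product of one factor for each player. The matrices $H^i$ therefore remain independent given $\Pi_t$, and a bit changes only the posterior of its sender. By (N1), it multiplies the density of that posterior by at most $2$.

Let $r=\lceil\sqrt\delta\,d\rceil$. Let $\nu^i_t$ be the conditional law of $H^i$ given $\Pi_t$, frozen once player $i$ has sent $r$ bits. Then:
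\begin{enumerate}[label=(P\arabic*),nosep]
\item for bounded measurable $f$, the process $\int f\,d\nu^i_t$ is a martingale that moves only when $i$ speaks;
\item $\nu^i_t\le2^r\nu^i_0$;
\item $\nu^i_T$ is the conditional law of $H^i$ given $\Pi$ for all but at most $T/r=o(n)$ players.
\end{enumerate}
For a test function $\psi$ and a pair of profiles $\bw$, define
\[
\psi^i_t(\bw)=\int\psi(H\bw_1,H\bw_2)\,\nu^i_t(dH).
\]
Here $\bw$ is held fixed in the integral, even when we later substitute a random pair. At time zero the central limit theorem applies (Appendix~\ref{app:elementary}).

\begin{lemma}\label{lem:clt}
For every test function, $\sup_{\bw\in\bX^2}\frac1n\sum_i|\psi^i_0(\bw)-\psi^i_{\rm G}(\bw)|\to0$.
\end{lemma}

For the rest of this section, \emph{$\Pi$ is conditioned to lie in $\EE$}. The measures $\nu^i_t$ remain the same functions of the transcript. Put $s=\delta^{-1/32}$, so that $s\to\infty$. The next lemma is the core of the argument and is proved in Appendix~\ref{app:key}.

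\begin{lemma}\label{lem:key}
Let $\tau\in\{0,\dots,T\}$ and $\bw\in\YY^2$ be arbitrary random variables defined jointly with $\Pi$. Let $Y=\bw+s\zeta$, where $\zeta$ is standard Gaussian in $\rr^{2nk}$, and let $\omega$ be uniform on $[0,1]$. Assume that $\zeta$, $\omega$ and $(\Pi,\tau,\bw)$ are independent. For every test function $\psi$:
\begin{enumerate}[label=(\alph*),nosep]
\item there are functions $\widehat\psi^i$ of $(\tau,\Pi_\tau,Y)$ with $\ee\,\frac1n\sum_i|\psi^i_\tau(\bw)-\widehat\psi^i|^2\to0$;
\item $\ee\,\big|\frac1n\sum_i\big(\psi^i_\tau(\bw)-\psi^i_0(\bw)\big)\big|\to0$;
\item $\ee\,\big|\frac1n\sum_iu^i\big(\psi^i_T(\bw)-\psi^i_\tau(\bw)\big)\big|\to0$ for all weights $u^i\in[-1,1]$ that are functions of $(\tau,\Pi_\tau,Y,\omega)$.
\end{enumerate}
\end{lemma}

Note that $\tau$ need not be a stopping time. Define the predicted best responses to the final output by
\[
m^i_t=\int\varphi(H\bx)\,\nu^i_t(dH),\qquad\bm_t=(m^i_t)_{i\in[n]}.
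\]
Each $m^i_t$ has nonnegative entries with sum at most one.

\noindent\textbf{Step 1: the final prediction is close to the output.} By \eqref{eq:phi}, (N3) and (P3),
\[
\langle\bx,\bm_T\rangle\ge\frac1n\sum_i\int\chi(H\bx)\,\nu^i_T(dH)-\frac{3\epsilon}{g}-o(1).
\]
Apply Lemma~\ref{lem:key}(b) with $\tau=T$ and $\bw=(\bx,\bx)$, and then Lemma~\ref{lem:clt} and \eqref{eq:chi}. The first term on the right has expectation at least $1-\gamma/3-o(1)$. Since $3\epsilon/g=\gamma/3$, we obtain $\ee\langle\bx,\bm_T\rangle\ge1-\gamma$. Both arrays have norm at most one, so
\begin{equation}\label{eq:close}
\ee\|\bx-\bm_T\|^2\le2\gamma,\qquad\ee\big[1-\|\bx\|^2\big]\le2\gamma,\qquad\ee\big[1-\|\bm_T\|^2\big]\le2\gamma.
\end{equation}

\noindent\textbf{Step 2: an intermediate time.} Apply Lemma~\ref{lem:ties} with $f$ constant and $\rho=\eta=\|\bx\|/\sqrt2$. By \eqref{eq:kappa}, no action is the maximizer of $b^i(\bx)+\|\bx\|\xi$ with probability above $1-2\kappa$. Lemma~\ref{lem:clt} and the bound $|m^i_0|^2\le\max_am^i_0(a)$ then give $\|\bm_0\|^2\le1-2\kappa+o(1)$.

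Let $\tau$ be the first time at which $\|\bm_t\|^2\ge1-\kappa$, or $\tau=T$ if there is none. By (P1), the quantity $\|\bm_t\|^2$ changes by at most $1/n$ per bit. Together with \eqref{eq:close}, this yields
\[
\ee\,\big|\|\bm_\tau\|^2-(1-\kappa)\big|\le2\gamma+1/n.
\]
Form $Y$ as in Lemma~\ref{lem:key} with $\bw=(\bx,\bx)$. Let $\GG$ be the $\sigma$-field generated by $(\tau,\Pi_\tau,Y)$, and put $\bar\bm=\ee[\bm_\tau\mid\GG]$. Lemma~\ref{lem:key}(a), applied to the coordinates of $\varphi$, gives
\begin{equation}\label{eq:mbar}
\ee\|\bm_\tau-\bar\bm\|^2\to0,\qquad\text{and hence}\qquad\ee\,\big|\|\bar\bm\|^2-(1-\kappa)\big|\le2\gamma+o(1).
\end{equation}

\noindent\textbf{Step 3: two guesses of the output.} Use $\omega$ to sample $\bx'\in\YY$ from the conditional law of $\bx$ given $\GG$. Then $\bx$ and $\bx'$ are conditionally independent and identically distributed. Put $R=\langle\bx,\bx'\rangle$.

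Let $\bu$ be either $\bx'$ or $\bar\bm$. Its entries are admissible weights in Lemma~\ref{lem:key}(c). Decompose
\[
\bx-\bar\bm=(\bx-\bm_T)+(\bm_T-\bm_\tau)+(\bm_\tau-\bar\bm)
\]
and bound the three terms by \eqref{eq:close}, Lemma~\ref{lem:key}(c) and \eqref{eq:mbar}, respectively. We get
\[
\ee\,|\langle\bu,\bx-\bar\bm\rangle|\le\sqrt{2\gamma}+o(1).
\]
Now $R-\|\bar\bm\|^2=\langle\bx',\bx-\bar\bm\rangle+\langle\bar\bm,\bx'-\bar\bm\rangle$, and $(\bar\bm,\bx')$ has the same law as $(\bar\bm,\bx)$. Therefore
\[
\ee\,|R-(1-\kappa)|\le2\sqrt{2\gamma}+2\gamma+o(1).
\]
By Markov's inequality, \eqref{eq:close} and the choice of $\gamma$, the following event has probability at least $1/2$:
\begin{equation}\label{eq:event}
1-2\kappa\le R\le1-\kappa/2,\qquad\|\bx\|^2\ge1-\kappa/4,\qquad\|\bx'\|^2\ge1-\kappa/4.
\end{equation}

\noindent\textbf{Step 4: the contradiction.} Consider the test function $\psi(z_1,z_2)=\varphi(z_1)\cdot\varphi(z_2)$. The measure $\nu^i_\tau$ is $\GG$-measurable. Conditional independence and Jensen's inequality give
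\[
\ee\big[\psi^i_\tau(\bx,\bx')\,\big|\,\GG\big]=\int\big|\ee[\varphi(H\bx)\mid\GG]\big|^2\,\nu^i_\tau(dH)\ge|\bar m^i|^2.
\]
Apply Lemma~\ref{lem:key}(b) afresh with $\bw=(\bx,\bx')$. Together with Lemma~\ref{lem:clt} and \eqref{eq:mbar}, it shows that
\begin{equation}\label{eq:lower}
\ee\,\frac1n\sum_i\psi^i_{\rm G}(\bx,\bx')\ge1-\kappa-2\gamma-o(1).
\end{equation}

On the other hand, the Gaussian pair defining $\psi^i_{\rm G}(\bx,\bx')$ can be written as
\[
Z_1=\|\bx\|\xi,\qquad Z_2=\rho\xi+\eta\xi',\qquad\text{where }\ \rho=R/\|\bx\|,\quad\eta^2=\|\bx'\|^2-\rho^2.
\]
On the event \eqref{eq:event} we have $\rho\in[1/2,1]$ and $\rho^2\le1-\kappa/2$, so $\eta^2\ge\kappa/4$. The function $\psi$ is at most one, and it vanishes when its arguments have different maximizers. By Lemma~\ref{lem:ties} and \eqref{eq:kappa}, on this event
\[
\psi^i_{\rm G}(\bx,\bx')\le1-c\sqrt\kappa/2\le1-4\kappa\qquad\text{for every }i.
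\]
The left side of \eqref{eq:lower} is thus at most $1-2\kappa$. Since $2\gamma<\kappa$, this contradicts \eqref{eq:lower} and proves the theorem. \qed

\subsection{Algorithmic insights from the proof of Theorem~\ref{thm:main}}

The proof exhibits two separate obstacles. The first concerns mixing. Lemmas~\ref{lem:clt} and \ref{lem:key}(b) show that at any profile found with $o(nd)$ bits, the payoff vectors have the same statistics as at a profile chosen without looking at the game. Only a small fraction of the players can then be nearly indifferent. A short protocol cannot arrange the ties that mixed equilibria require.

The second concerns nearly pure equilibria. Any procedure must pass through a stage at which a small fraction $\kappa$ of the outcome is unsettled. Settling it moves everyone's payoffs by order $\sqrt\kappa$, which unsettles more players than were settled. Nothing in this argument depends on the direction in which players update. Reward-improving steps, reward-deteriorating steps and cycle detection all meet the same obstacle.

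\section{Discussion}

\subsection*{Extension to bounded rewards and Markov games}

Rewards in our model are of order one at any given profile but are not uniformly bounded. This is inessential. By Lemma~\ref{lem:norm} below, with probability at least $1-e^{-n}$ we have $\frac1n\sum_i|H^i\bx|^2\le C^2$ for all $\bx\in\bX$, where $C$ depends only on the parameters. Clipping a reward $v$ to $[-L,L]$ changes it by at most $v^2/L$. Clipping all rewards therefore changes the average regret of every profile by at most $2C^2/L$. Taking $L$ to be a large constant and rescaling, we obtain Theorem~\ref{thm:main} for games with rewards in $[0,1]$, with smaller constants. Since these are Markov games with one state, the bound also constrains algorithms for general-sum Markov games.

\subsection*{On decentralized learning}

Corollary~\ref{cor:dynamics} grants the players much more than independent learners have. They know their reward functions from the start, see every action, and may agree in advance on a code. It also covers updates of the form $x^i_{t+1}=f^i(\bx_t)$ considered in \cite{YAPY24}, provided that $f^i$ does not depend on the other players' perturbations and that strategies are observed to $m$ bits of precision. Some limit on precision is necessary, since one exactly observed real number can encode a reward function.

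\subsection*{On complexity and dynamics}

Suppose that the perturbation has a density and that $\bx_1$ is a fixed, fully mixed profile. Almost surely no player best responds at $\bx_1$, so a single jump to an equilibrium is a satisficing path. A proposed equilibrium can be verified with one bit per player. Yet finding one takes $\Theta(nd)$ bits, which is the order of what it takes to publish the game.

The difficulty is specific to Nash equilibrium. The standard bound for regret matching \cite{HM00} depends only on the squared norms of the payoff vectors. In our games it yields a coarse correlated equilibrium with small expected average regret in a number of periods independent of $n$ and $d$.

\subsection*{Open questions and future directions}

The constant $\epsilon$ given by our proof is very small, and it tends to zero with $\sigma$, as it must. We have not determined the least average regret attainable with $o(nd)$ bits.

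We assumed that $G^{ij}$ and $G^{ji}$ are independent. If they are correlated, the players' inputs are dependent and (P1) fails. The extreme correlations give zero-sum and potential games, and it would be interesting to know which intermediate correlations admit short protocols.

Expansion is used only to replace overlaps within a neighbourhood by the global overlap. We expect the theorem to hold on every regular network of large degree. A single intermediate time $\tau$ would no longer suffice, because different regions could settle at different times.

\section{Conclusion}

Short paths to equilibrium always exist, but in typical network games the players cannot find them quickly. After any fixed amount of independent noise is added to a polymatrix game on an expander, approximate equilibrium requires communication proportional to the size of the game, and learning requires time proportional to the degree. Exploration can secure eventual convergence. Convergence in a time independent of the degree, to arbitrary accuracy, requires either structure that such noise destroys or a weaker solution concept.

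\begin{thebibliography}{99}\small
\bibitem{AC11} J.-Y. Audibert and O. Catoni. Robust linear least squares regression. \emph{Annals of Statistics}, 2011.
\bibitem{B16} Y. Babichenko. Query complexity of approximate Nash equilibria. \emph{Journal of the ACM}, 2016.
\bibitem{BR17} Y. Babichenko and A. Rubinstein. Communication complexity of approximate Nash equilibria. \emph{STOC}, 2017.
\bibitem{BPP26} O. Biggar, C. Papadimitriou and G. Piliouras. On the complexity of learning Nash equilibria. arXiv:2602.16016, 2026.
\bibitem{BBHR20} S. Boodaghians, J. Brakensiek, S. Hopkins and A. Rubinstein. Smoothed complexity of 2-player Nash equilibria. \emph{FOCS}, 2020.
\bibitem{CMW20} M. Celentano, A. Montanari and Y. Wu. The estimation error of general first order methods. \emph{COLT}, 2020.
\bibitem{CS04} V. Conitzer and T. Sandholm. Communication complexity as a lower bound for learning in games. \emph{ICML}, 2004.
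\bibitem{DGZ87} B. Derrida, E. Gardner and A. Zippelius. An exactly solvable asymmetric neural network model. \emph{Europhysics Letters}, 1987.
\bibitem{EM22} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Transactions on Information Theory}, 2022.
\bibitem{FY06} D. Foster and H. P. Young. Regret testing: learning to play Nash equilibrium without knowing you have an opponent. \emph{Theoretical Economics}, 2006.
\bibitem{F08} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Memoirs of the AMS}, 2008.
\bibitem{FHWW25} Y. Fu, C. Huang, C. Wang and Z. Wang. Grouped satisficing paths in pure strategy games: a topological perspective. arXiv:2509.23157, 2025.
\bibitem{GF13} T. Galla and J. D. Farmer. Complex dynamics in learning complicated games. \emph{PNAS}, 2013.
\bibitem{GBB24} J. Garnier-Brun, M. Benzaquen and J.-P. Bouchaud. Unlearnable games and ``satisficing'' decisions: a simple model for a complex world. \emph{Physical Review X}, 2024.
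\bibitem{GL07} F. Germano and G. Lugosi. Global Nash convergence of Foster and Young's regret testing. \emph{Games and Economic Behavior}, 2007.
\bibitem{GR18} M. G\"o\"os and A. Rubinstein. Near-optimal communication lower bounds for approximate Nash equilibria. \emph{FOCS}, 2018.
\bibitem{GHN24} M.-Y. Gueddari, W. Hachem and J. Najim. Elliptic approximate message passing and an application to theoretical ecology. arXiv:2402.08271, 2024.
\bibitem{HMa10} S. Hart and Y. Mansour. How long to equilibrium? The communication complexity of uncoupled equilibrium procedures. \emph{Games and Economic Behavior}, 2010.
\bibitem{HM00} S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 2000.
\bibitem{HM03} S. Hart and A. Mas-Colell. Uncoupled dynamics do not lead to Nash equilibrium. \emph{American Economic Review}, 2003.
\bibitem{HM06} S. Hart and A. Mas-Colell. Stochastic uncoupled dynamics and Nash equilibrium. \emph{Games and Economic Behavior}, 2006.
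\bibitem{HB24} A. Hussain and F. Belardinelli. Stability of multi-agent learning in competitive networks: delaying the onset of chaos. arXiv:2312.11943, 2023.
\bibitem{MPPS23} J. Milionis, C. Papadimitriou, G. Piliouras and K. Spendlove. An impossibility theorem in game dynamics. \emph{PNAS}, 2023.
\bibitem{SFG18} J. Sanders, J. D. Farmer and T. Galla. The prevalence of chaotic dynamics in games with many players. \emph{Scientific Reports}, 2018.
\bibitem{SCS88} H. Sompolinsky, A. Crisanti and H.-J. Sommers. Chaos in random neural networks. \emph{Physical Review Letters}, 1988.
\bibitem{V18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{YAPY24} B. Yongacoglu, G. Arslan, L. Pavel and S. Y\"uksel. Paths to equilibrium in games. \emph{NeurIPS}, 2024.
\bibitem{YAY23} B. Yongacoglu, G. Arslan and S. Y\"uksel. Satisficing paths and independent multiagent reinforcement learning in stochastic games. \emph{SIAM Journal on Mathematics of Data Science}, 2023.
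\end{thebibliography}

\appendix
\section*{Appendix: Proofs of technical lemmas}

Except in the proof of Proposition~\ref{prop:upper}, we keep the normalization $\sigma=1$.

\section{Elementary estimates}\label{app:elementary}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
The density of $U=b+\rho\xi$ on $[-1,1]^k$ is bounded below by a constant depending on $k$ and $B$. Consider the set on which $U_1,U_2\in[0,1]$, $|U_1-U_2|\le\eta$, and $U_a\in[-1,0)$ for $a\ge3$. It has volume at least $\eta$.

For $U$ in this set and $a\in\{1,2\}$, action $a$ maximizes $U+\eta\xi'$ whenever $\xi'_a>1$ and all other coordinates of $\xi'$ are negative. This event has a positive probability depending only on $k$. At least one of the actions $1,2$ differs from $f(\xi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
By dominated convergence it suffices to treat $\psi=e^{\iota(\theta_1\cdot z_1+\theta_2\cdot z_2)}$ for fixed $\theta$. After subtracting its mean, $\theta_1\cdot H^i\bw_1+\theta_2\cdot H^i\bw_2$ is a linear combination of $dk^2$ independent entries with coefficients $O(d^{-1/2})$. Its variance is
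\[
v^i=\sum_{\ell,\ell'}(\theta_\ell\cdot\theta_{\ell'})\,C^i_{\ell\ell'},\qquad C^i_{\ell\ell'}=\frac1d\sum_{j\sim i}w^j_\ell\cdot w^j_{\ell'}.
\]
The third absolute moments of the entries are bounded in terms of $K$. A Taylor expansion of each factor shows that the characteristic function of the combination at $1$ equals $e^{-v^i/2}+O(d^{-1/2})$, uniformly in $i$ and $\bw$. Finally, the numbers $w^j_\ell\cdot w^j_{\ell'}$ lie in $[0,1]$, so the definition of $\lambda$ gives
\[
\frac1n\sum_i\big(C^i_{\ell\ell'}-\langle\bw_\ell,\bw_{\ell'}\rangle\big)^2\le\lambda^2\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:norm}
Suppose that the entries of the $G^{ij}$ are independent and $K$-sub-Gaussian, with arbitrary variances. Put $(J\by)^i=d^{-1/2}\sum_{j\sim i}G^{ij}y^j$. With probability at least $1-e^{-n}$, we have $\|J\by\|\le3kK$ for all $\by\in[-1,1]^{nk}$.
\end{lemma}

\begin{proof}
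By convexity it suffices to consider the $2^{nk}$ vertices of the cube. For a fixed vertex, the $nk$ entries of $J\by$ are independent and $K\sqrt k$-sub-Gaussian. Each entry $Z$ therefore satisfies $\ee\exp(Z^2/(4kK^2))\le\sqrt2$. Markov's inequality gives
\[
\pp\big(\|J\by\|^2>8k^2K^2\big)\le2^{nk/2}e^{-2nk}.
\]
A union bound finishes the proof, since $2^{3nk/2}e^{-2nk}\le e^{-n}$ for $k\ge2$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:normal} and Proposition~\ref{prop:upper}}\label{app:protocols}

Both proofs use the inequality
\begin{equation}\label{eq:lip}
|\Reg(p,h)-\Reg(p',h')|\le2|h-h'|+|h'|\,|p-p'|.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Fix all randomness so that the success probability still exceeds $e^{-\delta n}$.

\emph{Publishing the output.} On the event of Lemma~\ref{lem:norm}, inequality \eqref{eq:lip} shows that $F$ is Lipschitz on $\bX$ in the maximum norm, with a constant depending on $k,B,K$. There is thus a fixed finite subset of $\Delta$ such that rounding every strategy to it changes $F$ by at most $\epsilon$ on that event. Let $\YY$ be the $n$-fold product of this subset. Have each player announce its rounded strategy, and take the announced profile as the output. This adds $O(n)=o(\delta nd)$ bits. The total is at most $T_0=\lceil2\delta nd\rceil$, and (N2) holds.

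\emph{Making the bits fair.} We use arithmetic coding. Let $p$ be the probability that the next original bit is $0$, given everything broadcast so far. Its sender privately draws $U$ uniformly from $[0,p)$ if the bit is $0$, and from $[p,1)$ otherwise. Given the public history, $U$ is uniform on $[0,1)$. The sender announces binary digits of $U$ until one differs from the corresponding digit of $p$. These digits are fair, and they determine the original bit.

Each new digit completes the current original bit with conditional probability $1/2$. By Hoeffding's inequality, $T=4T_0$ digits suffice except with probability $e^{-T_0/2}$. If they do not suffice, stop and output a fixed element of $\YY$. If the protocol ends early, pad it with fair coin tosses. Now (N1) holds, and
\[
\pp\big(F(\bx)\le2\epsilon\big)\ge e^{-\delta n}-e^{-n}-e^{-T_0/2}\ge e^{-2\delta n}.
\]

\emph{The set $\EE$.} Let $\EE$ consist of all transcripts that satisfy the inequality in (N3). Given $\Pi$, the variables $\min\{F^i(\bx),1\}$ are independent and lie in $[0,1]$. For $\Pi\notin\EE$, Hoeffding's inequality gives $\pp(F(\bx)\le2\epsilon\mid\Pi)\le e^{-2\epsilon^2n}$. Since $\delta\to0$ and $\delta n\to\infty$,
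\[
\pp(\Pi\in\EE)\ge e^{-2\delta n}-e^{-2\epsilon^2n}\ge e^{-3\delta n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\eta=\epsilon/(3k\sigma)$. Each player announces each of its entries $G$ rounded to the nearest multiple of $\eta$, using a prefix code of length $O(\log(2+|G|/\eta))$. These lengths are independent and have uniformly bounded exponential moments. For a suitable $C$, their sum exceeds $Cnd$ with probability at most $e^{-n}$, in which case the protocol is aborted.

Everyone adds to each announced value the publicly known mean of its rounding error. The remaining errors are independent and centred, and each lies in an interval of length $\eta$, so they are $(\eta/2)$-sub-Gaussian. The players select a Nash equilibrium of the resulting public game by a common rule. By Lemma~\ref{lem:norm} and \eqref{eq:lip}, its average regret in the true game is at most $3k\sigma\eta=\epsilon$ with probability at least $1-e^{-n}$.

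If the entries are bounded, each player sends $O(d)$ bits, which it can signal through its actions in $O(d)$ periods.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

A union bound over $\YY^2$ is too costly, because a pair of profiles can carry order $n$ bits of information about the transcript. The noisy copy $Y$ carries only $o(n)$. We show that $\psi^i_t(\bw)$ can be recovered from $Y$ by an estimator that is itself a martingale in $t$, and then change measure so that $Y$ is independent of the transcript.

We write $\ee_0$ for expectation under the unconditioned law of $\Pi$, and $\ee_\zeta$ for expectation over $\zeta$ alone. Encode the bits as signs $e_t\in\{-1,1\}$. By (N1), they are independent and fair under $\ee_0$. If each real number $g_t$ is determined by $\Pi_{t-1}$, then $\cosh z\le e^{z^2/2}$ gives
\begin{equation}\label{eq:exp}
\ee_0\exp\Big(\alpha\sum_te_tg_t-\frac{\alpha^2}2\sum_tg_t^2\Big)\le1\qquad\text{for all }\alpha\in\rr.
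\end{equation}

It suffices to prove the lemma for $\psi=e^{\iota(\theta_1\cdot z_1+\theta_2\cdot z_2)}$ with $\theta$ fixed, and with $|\widehat\psi^i|\le1$ in part (a). The general case then follows by integrating over $\theta$ and using dominated convergence. Put $v(H)=(H^\top\theta_1,H^\top\theta_2)\in\rr^{2nk}$, so that
\[
\psi^i_t(\bw)=\int e^{\iota v(H)\cdot\bw}\,\nu^i_t(dH).
\]

\noindent\textbf{Step 1: an estimator that removes the noise.} Let $\KK$ be the set of matrices with Frobenius norm at most $2k$. For $y\in\rr^{2nk}$ define
\[
X^i_t(y)=\int_\KK\exp\Big(\iota v(H)\cdot y+\frac{s^2}2|v(H)|^2\Big)\,\nu^i_t(dH).
\]
We claim that, uniformly in $i$, $t$, the transcript and $\bw$,
\begin{equation}\label{eq:estimator}
\ee_\zeta\big|X^i_t(\bw+s\zeta)-\psi^i_t(\bw)\big|^2\to0.
\end{equation}
Since $\ee_\zeta e^{\iota sv\cdot\zeta}=e^{-s^2|v|^2/2}$, the mean of $X^i_t(\bw+s\zeta)$ is $\int_\KK e^{\iota v\cdot\bw}\,d\nu^i_t$. This differs from $\psi^i_t(\bw)$ by at most $\nu^i_t(\KK^c)$. Writing $v=v(H)$ and $v'=v(H')$, the same formula shows that the variance equals
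\begin{equation}\label{eq:variance}
\int_\KK\int_\KK e^{\iota(v-v')\cdot\bw}\big(e^{s^2v\cdot v'}-1\big)\,\nu^i_t(dH)\,\nu^i_t(dH').
\end{equation}
Moreover $|v\cdot v'|\le|\theta|^2\|HH'^\top\|_{\rm op}$. It remains to show that two independent samples from a posterior are nearly orthogonal.

Let $H,H'$ first be independent samples from the prior $\nu^i_0$, and put $\beta=\delta^{1/8}\ge d^{-1/16}$. The base game contributes a matrix of Frobenius norm at most $kB/\sqrt d=o(\beta)$ to each. The random part of $H$ has squared Frobenius norm equal to $1/d$ times a sum of $dk^2$ independent sub-exponential variables with mean one. Each entry of the product of the two random parts is $1/d$ times a sum of $dk$ independent centred sub-exponential variables. Bernstein's inequality \cite[Theorem 2.8.1]{V18} bounds the probability that such a normalized sum deviates from its mean by $z\in(0,1]$ by $2e^{-c'z^2d}$, with $c'=c'(k,K)>0$. Hence, for some constant $c_1>0$,
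\[
\nu^i_0(\KK^c)\le e^{-c_1d},\qquad(\nu^i_0\otimes\nu^i_0)\big(H,H'\in\KK,\ \|HH'^\top\|_{\rm op}>\beta\big)\le e^{-c_1\beta^2d}.
\]

By (P2), replacing the prior by $\nu^i_t$ multiplies these probabilities by at most $4^r$. Since $r=\lceil\delta^{1/2}d\rceil=o(\beta^2d)$ and $\beta^2d\ge d^{7/8}$, both remain at most $\exp(-c_1d^{7/8}/2)$. The variance \eqref{eq:variance} is therefore at most
\[
\big(e^{s^2|\theta|^2\beta}-1\big)+\exp\big(4k^2|\theta|^2s^2-c_1d^{7/8}/2\big).
\]
This tends to zero, because $s^2\beta=\delta^{1/16}$ and $s^2\le d^{1/32}$. We have proved \eqref{eq:estimator}. In particular,
\begin{equation}\label{eq:bounded}
\ee_\zeta|X^i_t(\bw+s\zeta)|^2\le2.
\end{equation}
Since $\zeta$ is independent of $(\Pi,\tau,\bw)$, part (a) follows by taking $\widehat\psi^i$ to be the projection of $X^i_\tau(Y)$ onto the unit disc.

\noindent\textbf{Step 2: the quadratic variation is $O(n)$.} Define
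\[
V(y)=\sum_{i=1}^n\sum_{t=1}^T|X^i_t(y)-X^i_{t-1}(y)|^2,\qquad W(\bw)=\ee_\zeta V(\bw+s\zeta).
\]
Fix a deterministic $\bw$, and regard $S^i_t=X^i_t(\bw+s\zeta)$ as an element of the Hilbert space of square-integrable functions of $\zeta$, with norm $\|\cdot\|_2$. By (P1) and (N1), at step $t$ only the speaker's element changes. It changes by $e_tD_t$, where $D_t$ is determined by $\Pi_{t-1}$. Thus $W(\bw)=\sum_t\|D_t\|_2^2$, and
\[
\sum_i\big(\|S^i_T\|_2^2-\|S^i_0\|_2^2\big)=W(\bw)+\sum_te_tg_t,
\]
where $g_t$ is twice the real part of the inner product of $D_t$ with the speaker's previous element.

By \eqref{eq:bounded}, the left side is at most $2n$, and $\sum_tg_t^2\le8W(\bw)$. Taking $\alpha=-1/8$ in \eqref{eq:exp} gives
\[
\ee_0e^{W(\bw)/16}\le e^{n/4}.
\]
Now return to the conditioned law and the random pair $\bw$. By the independence of $\zeta$, Jensen's inequality, (N2) and (N3),
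\begin{equation}\label{eq:qv}
\ee V(Y)\le\ee\max_{\bw'\in\YY^2}W(\bw')\le16\log\big(e^{3\delta n}\,|\YY|^2\,e^{n/4}\big)\le C_1n,
\end{equation}
where $C_1$ is constant along the sequence.

\noindent\textbf{Step 3: change of measure.} Let $Q$ be the law of $(\Pi,\tau,Y,\omega)$. Let $P$ be the product law under which $\Pi$ is unconditioned, $\tau$ is uniform on $\{0,\dots,T\}$, $Y$ is $N(0,s^2I)$, and $\omega$ is uniform. The relative entropy of $N(\bw,s^2I)$ with respect to $N(0,s^2I)$ is $|\bw|^2/(2s^2)\le n/s^2$. The chain rule and convexity of relative entropy give
\begin{equation}\label{eq:kl}
D(Q\,\|\,P)\le3\delta n+\log(T+1)+n/s^2=o(n).
\end{equation}

For part (b), take $(t_0,t_1)=(0,\tau)$ and $u^i=1$. For part (c), take $(t_0,t_1)=(\tau,T)$ and the given weights, extended by zero where they are undefined. In both cases put
\[
N=\sum_iu^i\big(X^i_{t_1}(Y)-X^i_{t_0}(Y)\big).
\]
Under $P$, condition on $(\tau,Y,\omega)$. The signs $e_t$ are still independent and fair, and the weights are determined by $\Pi_{t_0}$. Since only one player speaks at a time, $\operatorname{Re}N=\sum_te_tg_t$ with each $g_t$ determined by $\Pi_{t-1}$ and $\sum_tg_t^2\le V(Y)$. Applying \eqref{eq:exp} with $\pm\alpha$, we get
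\[
\ee_P\exp\Big(\alpha|\operatorname{Re}N|-\frac{\alpha^2}2V(Y)\Big)\le2\qquad\text{for every }\alpha>0.
\]

The entropy inequality $\ee_Qf\le D(Q\,\|\,P)+\log\ee_Pe^f$ holds for bounded measurable $f$. Together with \eqref{eq:qv} and \eqref{eq:kl}, it yields
\[
\frac1n\,\ee|\operatorname{Re}N|\le\frac{\alpha C_1}2+\frac{o(1)}\alpha.
\]
As $\alpha$ is arbitrary, $\ee|\operatorname{Re}N|=o(n)$. The same argument applies to the imaginary part. Finally, $\zeta$ is independent of $(\Pi,\tau,\bw)$ and $|u^i|\le1$, so \eqref{eq:estimator} lets us replace $X^i_{t_0}(Y)$ and $X^i_{t_1}(Y)$ in $N$ by $\psi^i_{t_0}(\bw)$ and $\psi^i_{t_1}(\bw)$, at an expected cost of $o(n)$. This proves parts (b) and (c). \qed

\end{document}
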